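\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\VC}{VC}

\title{A note on null formulas and finitely satisfiable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof (Proposition \ref{main}) of a theorem of Hrushovski, Pillay and Simon: if all instances of $\phi(x,y)$ are null for a generically stable measure $\mu$ in an $NIP$ theory, then $\exists y\bigwedge_{i\le n}\phi(x_i,y)$ is $\mu^{(n)}$-null for some $n$ depending only on $\phi$. The proof involves no counting or probabilistic estimates, needs only that $\mu$ is finitely satisfiable, and gives $n=\VC(\phi)+1$. Applied to a type, it yields (Proposition \ref{fsg}) their description of the generic subsets of an $fsg$ group in terms of forking, without the use of an invariant measure.
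\end{abstract}

\section{Introduction and preliminaries}

The purpose of this note is to derive the main result of Hrushovski, Pillay and Simon \cite[Proposition 2.1]{HPS12} directly from the definitions. That result says that if every instance of a formula is null for a generically stable measure, then almost no $n$-tuple lies inside a single instance, once $n$ is large enough. It extends to measures a familiar property of Morley sequences in stable theories.

We know of two earlier proofs. The original one conditions $\mu^{(2n)}$ on the set in question, and compares frequencies on the two halves of a tuple by a Vapnik--Chervonenkis inequality for symmetric measures \cite[Lemma 3.4]{HPS13}. Recently Chernikov and Jiang \cite[Section 3]{CJ} obtained a uniform, local version from Matou\v{s}ek's fractional Helly theorem \cite{Mat}, using the approximation of generically stable measures by finitely supported ones. Both proofs rest on a substantial result of VC-theory.

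Here we use only that an $NIP$ formula does not shatter arbitrarily large sets. The point is that, almost surely, any one element can be deleted from the trace of an instance on a tuple. So almost every tuple which lies inside an instance is shattered. The closest earlier idea is in \cite{Mat}, where subsets of a large random sample are shown to occur as exact traces, and these are counted against the shatter function. Comparing traces which differ in one coordinate is familiar from the one-inclusion graphs of Haussler, Littlestone and Warmuth \cite{HLW}. Lemma \ref{fubini} adapts the standard device of replacing the last term of a coheir sequence by an element of the base model.

In \cite{HPS12} the theorem is applied to the invariant measure of an $fsg$ group, to characterize generic sets by non-forking. (See \cite{CS} and \cite{CJ} for later work on wider classes of groups.) Since our version needs only finite satisfiability, it can be applied instead to the type which witnesses $fsg$. We do this in Section 3.

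\medskip

Throughout, $T$ is an $NIP$ theory with monster model $\monster$, and $M,N$ are small models. Definable means definable with parameters, and $[n]=\{1,\dots,n\}$. A global \emph{Keisler measure} $\mu$ is a finitely additive probability measure on the definable sets in a variable $x$. It induces a regular Borel measure on each $S_x(N)$. By regularity and compactness, any union of null clopen subsets of $S_x(N)$ is null.

The measure $\mu$ is \emph{finitely satisfiable} in $M$ if every definable set with no point in $M$ is null. In that case $\mu(\theta(x,b))$ depends only on $\tp(b/N)$, whenever $N\supseteq M$ contains the parameters of $\theta(x,y)$. If the resulting functions on $S_y(N)$ are all continuous, that is, if $\mu$ is also \emph{definable}, then $\mu$ is called \emph{generically stable}. For a general finitely satisfiable $\mu$ these functions are Borel \cite[Section 4]{HP}. The powers of $\mu$ are defined by $\mu^{(1)}=\mu$ and
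\begin{equation}\label{power}
\mu^{(n)}(D)=\int_{S_{x_1,\dots,x_{n-1}}(N)}\mu\bigl(D(\bar a,x)\bigr)\,d\mu^{(n-1)}(q),
\end{equation}
where $D$ is definable over $N\supseteq M$ and $\bar a$ is any realization of $q$.

\begin{defi}
Let $D(x_1,\dots,x_n)$ be a definable set and $i\in[n]$. An \emph{$i$-fibre} of $D$ is a set of the form $D(a_1,\dots,a_{i-1},x,a_{i+1},\dots,a_n)$, with the $a_j$ in $\monster$.
\end{defi}

The following form of Fubini's theorem is all that we need about measures. It is immediate from (\ref{power}) if $\mu^{(n)}$ is symmetric, as it is for generically stable $\mu$, but it is easy to prove without symmetry.

\begin{lemma}\label{fubini}
Let $\mu$ be finitely satisfiable in $M$, let $D(x_1,\dots,x_n)$ be definable, and let $i\in[n]$. If every $i$-fibre of $D$ is $\mu$-null, then $\mu^{(n)}(D)=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $i=n$ is clear from the definition of $\mu^{(n)}$, so let $i<n$. For each $m\in M$ the set $D(x_1,\dots,x_{n-1},m)$ has null $i$-fibres, and so is null by induction. Hence the union $U\subseteq S_{x_1,\dots,x_{n-1}}(N)$ of these clopen sets is null. If $\tp(\bar a/N)\notin U$, then $D(\bar a,x)$ has no point in $M$, so it is $\mu$-null. Thus the integrand in (\ref{power}) vanishes outside $U$.
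\end{proof}

Given $\phi(x,y)$, $n\ge1$ and $J\subseteq[n]$, let $C_J$ be the set of $n$-tuples defined by
\[
\exists y\Bigl(\bigwedge_{j\in J}\phi(x_j,y)\wedge\bigwedge_{j\in[n]\setminus J}\neg\phi(x_j,y)\Bigr).
\]
A tuple is \emph{shattered} if it belongs to every $C_J$. To say that $\phi$ is $NIP$ is to say that the lengths of shattered tuples are bounded. The greatest such length is the VC-dimension $\VC(\phi)$.

\section{Main result}

\begin{prop}\label{main}
Let $\mu$ be a global measure which is generically stable, or just finitely satisfiable in a small model. Let $\phi(x,y)\in L(\monster)$ be such that $\mu(\phi(x,b))=0$ for every $b\in\monster$. Then for every $n>\VC(\phi)$,
\[
\mu^{(n)}\bigl(\exists y\,(\phi(x_1,y)\wedge\dots\wedge\phi(x_n,y))\bigr)=0.
\]
In particular $n$ can be chosen independently of $\mu$.
\end{prop}

\begin{proof}
We must show that $C_{[n]}$ is null. For $J\subsetneq[n]$ and $i\in[n]\setminus J$, put
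\[
D_{J,i}=C_{J\cup\{i\}}\setminus C_J .
\]
These finitely many sets cover $C_{[n]}$. Indeed, a tuple $\bar a\in C_{[n]}$ is not shattered, so there is a maximal $J$ with $\bar a\notin C_J$. Then $J\neq[n]$, and $\bar a\in D_{J,i}$ for every $i\notin J$.

Now fix $(a_j)_{j\ne i}$ and suppose that the corresponding $i$-fibre $F$ of $D_{J,i}$ is nonempty. Then there is $b$ such that, for $j\ne i$, $\phi(a_j,b)$ holds exactly when $j\in J$. If $\models\neg\phi(a,b)$, then $b$ witnesses that $(a_1,\dots,a_{i-1},a,a_{i+1},\dots,a_n)\in C_J$, and so $a\notin F$. Thus $F\subseteq\phi(\monster,b)$, and $F$ is null. By Lemma \ref{fubini}, each $D_{J,i}$ is null.
\end{proof}

\begin{rem}
(i) The bound is sharp. In an infinite set with no structure, take for $\mu$ the nonalgebraic $1$-type and for $\phi$ the formula $x=y_1\vee\dots\vee x=y_d$. Then $\VC(\phi)=d$, and every $d$-tuple lies in an instance of $\phi$.

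(ii) Finite satisfiability cannot be replaced by definability, as is shown by the type at $+\infty$ in a dense linear order and the formula $x<y$.

(iii) If $\mu$ is definable and finitely satisfiable, then (\ref{power}) makes sense in any theory, and the proof needs $NIP$ only for $\phi$.
\end{rem}

The same covering gives a quantitative statement, and with it the generalization in \cite[Remark 2.2]{HPS12}. For this we use that the powers of a generically stable measure are invariant under permutations of the variables \cite[Theorem 3.2]{HPS13}.

\begin{cor}
Let $\mu$ be generically stable, $\phi(x,y)\in L(\monster)$ arbitrary, and $n>\VC(\phi)$.
\begin{enumerate}
\item[(i)] If $Y$ is definable and $\mu(\phi(x,b))\le\epsilon$ for all $b\in Y$, then
\[
\mu^{(n)}\Bigl(\exists y\in Y\bigwedge_{i\le n}\phi(x_i,y)\Bigr)\le(2^n-1)\epsilon .
\]
\item[(ii)] If the partial type $\Sigma(y)$ over a small model defines $\{b:\mu(\phi(x,b))=0\}$, then the closed set $\exists y\,(\Sigma(y)\wedge\bigwedge_{i\le n}\phi(x_i,y))$ is $\mu^{(n)}$-null.
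\end{enumerate}
\end{cor}

\begin{proof}
(i) Restrict $y$ to $Y$ in the definition of $C_J$. As above, $C_{[n]}$ is covered by $2^n-1$ sets $D_{J,i}$, one for each $J\ne[n]$, and the $i$-fibres of $D_{J,i}$ have measure at most $\epsilon$. Exchanging $x_i$ with $x_n$ and using (\ref{power}) gives $\mu^{(n)}(D_{J,i})\le\epsilon$.

(ii) Let $\epsilon>0$. By definability of $\mu$ and compactness, $\Sigma$ implies a formula $Y$ as in (i). So the closed set has measure at most $(2^n-1)\epsilon$.
\end{proof}

\begin{rem}
Matou\v{s}ek's theorem allows any exponent $k$ for which the shatter function $\pi$ of $\phi$ satisfies $\pi(m)=o(m^k)$. This too follows from the proof above. Let $\mu$ be generically stable with all instances of $\phi$ null, and put $\alpha=\mu^{(k)}(\exists y\bigwedge_{i\le k}\phi(x_i,y))$. The sets $D_{J,i}$ are null whatever the length of the tuples. So for almost every $m$-tuple $\bar a$, the family $\{J:\bar a\in C_J\}$ is closed under subsets. It therefore contains each $k$-set $J$ for which $(a_j)_{j\in J}$ lies in an instance of $\phi$, and it has at most $\pi(m)$ members. Integrating and using symmetry, we get $\binom mk\alpha\le\pi(m)$ for all $m\ge k$. Hence $\alpha=0$.
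\end{rem}

\section{Generics in $fsg$ groups}

Let $G$ be a $\emptyset$-definable group with $fsg$. So we may fix $p\in S_G(\monster)$ and a small model $M$ such that all left translates of $p$ are finitely satisfiable in $M$. A definable set $X\subseteq G$ is \emph{left (right) generic} if $G$ is a finite union of left (right) translates of $X$. The next lemma is due to Hrushovski, Peterzil and Pillay \cite[Proposition 4.2]{HPP}. We include the argument, which is short.

\begin{lemma}\label{gen}
For definable $X\subseteq G$ the following are equivalent: (i) $X$ is left generic; (ii) $X$ belongs to a left translate of $p$; (iii) $X$ is right generic.
\end{lemma}

\begin{proof}
If (i) holds then some left translate of $X$ is in $p$, which gives (ii). Assume (ii). For each $g\in G$ the set $g^{-1}X$ contains some $m\in G(M)$, and then $g\in Xm^{-1}$. By compactness finitely many of the sets $Xm^{-1}$ cover $G$, which is (iii). Finally, (iii) implies (i) by applying (i)$\Rightarrow$(iii) to $X^{-1}$.
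\end{proof}

We may thus speak of \emph{generic} sets. They all meet $G(M)$, and genericity is preserved by translations and by inversion. We now recover \cite[Proposition 3.2]{HPS12}. The choice of $\phi$ below is taken from there, and the implication from generic to non-forking goes back to \cite[Proposition 5.12]{HP}.

\begin{prop}\label{fsg}
A definable set $X\subseteq G$ is generic if and only if none of its left translates forks over $\emptyset$. The same holds for right translates.
\end{prop}

\begin{proof}
By inversion it is enough to treat left translates. Suppose that $X$ is not generic, and enlarge $M$ so that $X$ is defined over $M$. Let $\phi(x,y)$ say that $x\in G$ and $y\in xX$. For $b\in G$, the instance $\phi(x,b)$ defines $bX^{-1}$, which is not generic and so is not in $p$. Apply Proposition \ref{main} to $p$, viewed as a $\{0,1\}$-valued measure. For some $n$, any Morley sequence $(a_i)$ of $p$ over $M$ satisfies $a_1X\cap\dots\cap a_nX=\emptyset$. So $a_1X$ divides over $M$, and hence over $\emptyset$.

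For the converse it suffices to show that a generic set $X$ does not fork over $\emptyset$. By Lemma \ref{gen}, $X$ lies in a complete type all of whose members are generic. So if $X$ forks, then some generic set $\psi(x,c)$ divides. Witness this by an indiscernible sequence $(c_\alpha:\alpha<|M|^+)$. Each $\psi(x,c_\alpha)$ is generic and so meets $G(M)$. Hence infinitely many of these sets have a point in common, a contradiction.
\end{proof}

A global type of $G$ is \emph{generic} if all its members are, and \emph{left (right) $f$-generic} if none of its left (right) translates forks over $\emptyset$. As in \cite[Corollary 3.3]{HPS12}, we conclude:

\begin{cor}
For $q\in S_G(\monster)$ the following are equivalent: (i) $q$ is generic; (ii) $q$ is left (right) $f$-generic; (iii) the left (right) stabilizer of $q$ has bounded index in $G$.
\end{cor}

\begin{proof}
Again we need only work on the left. Proposition \ref{fsg} shows that (i) and (ii) are equivalent. If $q$ is generic, then all its translates are finitely satisfiable in $M$, so there are at most $2^{2^{|M|}}$ of them. If $q$ contains a nongeneric set $X$, take a Morley sequence $(a_\alpha)$ as in the previous proof, of any small length. Any $n$ of the sets $a_\alpha X$ have empty intersection, so no type occurs $n$ times among the $a_\alpha q$. Thus the orbit of $q$ is unbounded.
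\end{proof}

\end{document}
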